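\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\mathcal T}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\wt}{wt}
\title[Holomorphic tensors on Hilbert schemes]{Symmetric differentials and holomorphic tensors on Hilbert schemes of points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C05, 14F10, 14J29, 32Q45}
\keywords{Hilbert scheme of points, symmetric differential, big cotangent bundle, jet differential}
\begin{document}
\begin{abstract}
For a smooth projective complex surface $X$, a fixed integer $\ell$, and all large $n$, we compute the sections of $S^{k_1}\Omega\otimes\cdots\otimes S^{k_\ell}\Omega$ on the Hilbert scheme $X^{[n]}$, in all degrees simultaneously. They form a polynomial ring whose generators come from the holomorphic one-forms and two-forms of $X$. As an application, we show that bigness of the cotangent bundle never passes from a surface to all of its Hilbert schemes. For a minimal surface of general type it fails once $n\geq 8c_2(X)+4$, and the linear dependence on $c_2(X)$ is optimal.
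\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}
Two kinds of holomorphic tensors on the Hilbert schemes of points $X^{[n]}$ of a smooth projective surface are well understood. Differential forms on symmetric products go back to Mumford's work on zero-cycles \cite{Mu}, and all Hodge numbers of $X^{[n]}$ were found by G\"ottsche and Soergel \cite{GoS}. Pluricanonical forms were computed by Arapura and Archava \cite{AA}, whose formula shows that $X^{[n]}$ is of general type whenever $X$ is. In both cases, every invariant tensor on $X^n$ descends to $X^{[n]}$.

Other tensors can acquire poles along the exceptional divisor. For symmetric differentials, the corresponding local problem at an ordinary double point was studied by Bogomolov and de Oliveira \cite{BdO} and by Bruin, Thomas, and V\'arilly-Alvarado \cite{BTV}. The global problem is of interest because symmetric differentials constrain the rational and elliptic curves on a variety \cite{Bo}, and jet differentials constrain its entire curves \cite{GG}. Cadorel, Campana, and Rousseau \cite{CCR} constructed such differentials on smooth models of symmetric powers, when the positivity of the underlying variety is large compared with the number of points, and derived hyperbolicity statements from them. When $K_X$ is trivial, the Bochner principle determines the tensors on $X^{[n]}$ from its holonomy \cite{Be,Ko}. These results leave open what happens for a fixed surface of general type as $n$ grows. In particular, they do not decide whether ampleness of $\Omega_X$ forces $\Omega_{X^{[n]}}$ to be big, or even to have a symmetric power with a nonzero section.

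Here we answer these questions. For every surface $X$ and every $\ell$, we prove that
\begin{equation}\label{eq:intro}
\sum_{\lambda}h^0\bigl(X^{[n]},S_\lambda\Omega\bigr)\,s_\lambda(t_1,\ldots,t_\ell)
=\prod_{a=1}^{\ell}(1-t_a)^{-q}\prod_{1\leq a<b\leq\ell}(1-t_at_b)^{-p_g}
\end{equation}
for all large $n$. The sum is over partitions with at most $\ell$ rows, $S_\lambda$ is the Schur functor, and $s_\lambda$ is the Schur polynomial. The threshold for $n$ is independent of the size of $\lambda$. Thus only the differential forms of $X$ survive, however many symmetric differentials $X$ has. For example, a fake projective plane has ample cotangent bundle, but its Hilbert schemes of at least $26$ points have no nonzero symmetric differentials of positive degree. The restriction on the number of rows is analogous to the one in the vanishing theorem of Br\"uckmann and Rackwitz for complete intersections \cite{BR}.

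In the whole paper $X$ is a smooth connected projective complex surface, and
\[
q=h^0(\Omega_X),\qquad p_g=h^0(K_X),\qquad c_2=c_2(X).
\]
The cotangent bundle of a smooth projective variety $Y$ is called \emph{big} if, for some $\delta>0$, one has $h^0(S^k\Omega_Y)\geq \delta k^{2\dim Y-1}$ for infinitely many $k$.

Section~\ref{sec:setup} describes tensors on $X^{[n]}$ as symmetric functions of tangent vectors. In Section~\ref{sec:diag} we show that a tensor which vanishes when one point stands still must also vanish when two points collide, to a proportional order. Section~\ref{sec:main} states and proves the main result, Theorem~\ref{thm:main}, and deduces \eqref{eq:intro} and a consequence for jet differentials. Section~\ref{sec:big} treats bigness. There we obtain a threshold linear in $c_2$, and we show that it has the right order of magnitude in \'etale towers. A lemma of linear algebra used for this is proved in Appendix~\ref{app}.

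Our threshold for general $\ell$ is exponential in $\ell$, and we do not claim that it is optimal. We do not decide whether $\Omega_{X^{[n]}}$ is pseudoeffective when $q=0$.

\section{Hilbert schemes, tensors, and differential forms}\label{sec:setup}
\subsection{Tensors as functions}
Fix $\ell\geq1$. For a smooth projective variety $Y$, put
\[
\T_\ell(Y)=\bigoplus_{k_1,\ldots,k_\ell\geq0}
H^0\bigl(Y,S^{k_1}\Omega_Y\otimes\cdots\otimes S^{k_\ell}\Omega_Y\bigr).
\]
This is the ring of regular functions on the total space of $T_Y^{\oplus\ell}$. Let $V$ be the total space of $T_X^{\oplus\ell}$. We write its points as $(x,v)$ with $v=(v^1,\ldots,v^\ell)$, and set
\[
{\wedge}v=(v^a\wedge v^b)_{a<b}\in\Lambda^2T_xX\otimes\Lambda^2\C^\ell .
\]

Let $n\geq2$. The reduced subschemes form an open subset of $X^{[n]}$, the quotient by $\mathfrak S_n$ of the complement of the diagonals in $X^n$. The diagonals have codimension two. Hence the tensors on this open subset are exactly the $\mathfrak S_n$-invariant regular functions
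\[
P(x_1,v_1;\ldots;x_n,v_n)
\]
on $V^n$. We regard $\T_\ell(X^{[n]})$ as a subring of this ring.

\subsection{The exceptional divisor}
The scheme $X^{[n]}$ is smooth \cite{Fo}. Outside a subset of codimension two, it is obtained by blowing up the diagonals in the set of $n$-tuples with at least $n-1$ distinct entries and dividing by $\mathfrak S_n$ \cite[Section~6]{Be}.

Near such a tuple with $x_1=x_2$, use one analytic chart of $X$ for both points, and write
\begin{equation}\label{eq:coords}
x_1=c+z,\quad x_2=c-z,\qquad v_1=s+w,\quad v_2=s-w .
\end{equation}
Expand $P=\sum_{j\geq0}P_j$, with $P_j$ homogeneous of degree $j$ in $z\in\C^2$. Each $P_j$ is a polynomial in $z,s,w$. The variable $c$ and the other $n-2$ points of $V$ are parameters.

Put $e=(1,y)$ and $e'=(0,1)$, where $y$ is an indeterminate. Given a polynomial $F$ which is homogeneous in $z$, substitute
\[
z=e,\qquad w^a=\xi_ae+\eta_ae'\quad(1\leq a\leq\ell).
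\]
The \emph{weight} $\wt F$ is the largest value of $|A|-|B|$ among the monomials $\xi^A\eta^B$ that occur, and $\wt0=-\infty$. The weight is additive on products.

\begin{lemma}[Extension criterion]\label{lem:ext}
An invariant regular function $P$ on $V^n$ belongs to $\T_\ell(X^{[n]})$ if and only if $\wt P_j\leq j$ for all $j$, in every chart \eqref{eq:coords}.
\end{lemma}
\begin{proof}
On the blow-up write $z=ue$. Then $c$, $y$, $\tau=u^2$ and the remaining points give coordinates on $X^{[n]}$. These charts cover a dense open subset of the exceptional divisor, so they detect poles. Since $dz=du\,e+u\,dy\,e'$, we have
\[
\xi_a=\dot\tau_a/(2u),\qquad \eta_a=u\,\dot y_a,
\]
where dots denote the components of the $\ell$ tangent vectors. A monomial $\xi^A\eta^B$ of $P_j$ therefore contributes
$2^{-|A|}u^{j-|A|+|B|}\dot\tau^A\dot y^B$.
For fixed $A$ and $B$, different values of $j$ give different powers of $u$, so there is no cancellation. By invariance only even powers of $u$ occur. Thus $P$ is regular exactly when all these exponents are nonnegative.
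\end{proof}
For $\ell=1$, this is the computation at an ordinary double point made in \cite{BdO,BTV}, with parameters.

If we set $v_n=0$, then $P$ becomes independent of $x_n$, because $X$ is connected and projective. The condition of Lemma~\ref{lem:ext} is preserved. For $n\geq3$ we obtain a ring homomorphism
\[
\rho_n:\T_\ell(X^{[n]})\longrightarrow\T_\ell(X^{[n-1]}),\qquad P\longmapsto P|_{v_n=0}.
\]

\subsection{One-forms and two-forms}
Choose bases $\alpha_1,\ldots,\alpha_q$ of $H^0(\Omega_X)$ and $\sigma_1,\ldots,\sigma_{p_g}$ of $H^0(K_X)$. Let
\[
\phi:V\longrightarrow\C^h,\qquad h=q\ell+p_g\binom\ell2,
\]
have components $\alpha_i(v^a)$ and $\sigma_i(v^a,v^b)$ with $a<b$. These functions are linearly independent. Give the corresponding coordinates of $\C^h$ degrees one and two, and define
\[
\Phi_n=\sum_{i=1}^n\phi(x_i,v_i):V^n\longrightarrow\C^h .
\]
The components of $\Phi_n$ lie in $\T_\ell(X^{[n]})$. Indeed, in the chart \eqref{eq:coords} they involve $w$ only through the expressions $w^a\wedge w^b$, which have weight zero, and through terms linear in $w$ whose coefficients are odd in $z$. Clearly $\rho_n\Phi_n=\Phi_{n-1}$.

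\section{Tensors along the diagonals}\label{sec:diag}
\subsection{A bound on highest weights}
Let $\SL_2$ act simultaneously on $w^1,\ldots,w^\ell$, leaving $z$, $s$ and the parameters fixed.

\begin{lemma}\label{lem:sl2}
\begin{enumerate}
\item Let $\ell=1$. If $F\ne0$ is homogeneous of degree $j$ in $z$, then $\deg_wF\leq\wt F+2j$.
\item Let $\ell$ be arbitrary and $P\in\T_\ell(X^{[n]})$. As a function of $w$, the polynomial $P_j$ lies in the sum of the irreducible $\SL_2$-submodules of $\C[w]$ of highest weight at most $3j$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Suppose that the part of $F$ of degree $l$ in $w$ is nonzero. Let $B$ be the least exponent of $\eta$ occurring in it. Then $l-2B\leq\wt F$. Since $\eta=e\wedge w$, this part is divisible by $(z\wedge w)^B$. Comparing degrees in $z$ gives $B\leq j$.

(2) For each value of $y$, the number $|A|-|B|$ is the weight of $\xi^A\eta^B$ for the subgroup $e\mapsto te$, $e'\mapsto t^{-1}e'$ of $\SL_2$. Hence the inequality $\wt\leq j$ is preserved by $\SL_2$-equivariant linear maps. Decompose $\C[w]$ into irreducible modules and project $P_j$ to a summand of highest weight $l$. That summand is isomorphic to the space of forms of degree $l$ in a single vector. If the projection is nonzero, (1) gives $l\leq j+2j$.
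\end{proof}

\subsection{Restriction to the diagonals}
\begin{proposition}\label{prop:restrict}
Let $P\in\T_\ell(X^{[n]})$.
\begin{enumerate}
\item On $x_1=x_2=x$, the function $P$ is invariant under the action of $\SL(T_xX)$ on $v_1-v_2$, with $v_1+v_2$ fixed.
\item Fix $x_1=x_2=x_3=x$ and the other $n-3$ points of $V$. Then $P$ is a polynomial in
$v_1+v_2+v_3$ and ${\wedge}v_1+{\wedge}v_2+{\wedge}v_3$.
\end{enumerate}
\end{proposition}
\begin{proof}
At a general point of the diagonal, (1) is Lemma~\ref{lem:sl2}(2) with $j=0$. It holds on the whole diagonal by continuity.

For (2), put $T=T_xX$ and write $T^3=T\oplus(T\otimes U)$, where $U\subset\C^3$ is the plane of vectors with sum zero. A volume form on $T$ and the standard quadratic form on $U$ make $T\otimes U$ symplectic, and
\[
\mathfrak{sp}(T\otimes U)=(S^2T\otimes S^2U)\oplus(\Lambda^2T\otimes\Lambda^2U).
\]
Apply (1) to the three pairs of points. It shows that $P$ is annihilated by $S^2T\otimes r^2$ for each root $r\in U$ of $A_2$. The squares of the roots span $S^2U$. Thus the annihilator of $P$ is a subalgebra of codimension at most one in $\mathfrak{sp}_4$, and so it is all of $\mathfrak{sp}_4$.

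By the first fundamental theorem for the symplectic group \cite{We}, $P$ is a polynomial in $\sum v_i$ and the skew products of the $\ell$ components in $T\otimes U$. These skew products are the entries of $\sum{\wedge}v_i-\frac13{\wedge}(\sum v_i)$.
\end{proof}

\subsection{Orders of vanishing}
For $P\ne0$, let $m(P)$ be the least degree in $v_n$ that occurs in $P$. By symmetry it is also the least degree in each $v_i$. Note that $\rho_nP=0$ if and only if $m(P)\geq1$.

\begin{proposition}\label{prop:vanish}
Let $0\ne P\in\T_\ell(X^{[n]})$ and $m=m(P)$, and let $P^{\min}$ be the part of $P$ of degree $m$ in $v_n$. Fix $(x_i,v_i)$ for $i<n$, with the $x_i$ distinct.
\begin{enumerate}
\item Let $i<n$, and let $\gamma\in\mathfrak{sl}(T_{x_i}X)$ have eigenvalues $\pm1$. As a function of $(x_n,v_n)\in V$, $P^{\min}$ vanishes to order at least $m/6$ at $(x_i,\gamma v_i)$.
\item If $\ell=1$, then $P^{\min}$, as a section of $S^m\Omega_X$ in the last variable, vanishes to order at least $m/2$ at each of $x_1,\ldots,x_{n-1}$.
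\end{enumerate}
\end{proposition}
\begin{proof}
Rename the pair $(i,n)$ as $(1,2)$ and use \eqref{eq:coords}. Every $P_j$ vanishes to order at least $m$ along $v_2=0$ and along $v_1=0$, that is, along $w=\pm s$.

\smallskip
\noindent\emph{(1) Arbitrary $\ell$.}
Let $D$ be the derivation induced by the action of $\gamma$ on $w$. By Lemma~\ref{lem:sl2}(2),
\begin{equation}\label{eq:minpoly}
\prod_{r=-3j}^{3j}(D-r)\,P_j=0 .
\end{equation}
In the variables $(s,v_2)$ we have $w=s-v_2$, so
\[
D=-(\gamma s)\cdot\partial_{v_2}+(\gamma v_2)\cdot\partial_{v_2}.
\]
The first term lowers the degree in $v_2$ by one and the second preserves it. Let $F_j(z,s,v_2)$ be the part of $P_j$ of degree $m$ in $v_2$. There are no parts of lower degree, so the part of \eqref{eq:minpoly} of degree $m-6j-1$ reads
\[
\bigl((\gamma s)\cdot\partial_{v_2}\bigr)^{6j+1}F_j=0 .
\]
Thus $F_j$ is a form of degree $m$ in $v_2$ whose degree in the direction $\gamma s$ is at most $6j$. It therefore vanishes to order at least $m-6j$ along the line $\C\gamma s$.

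Since $s=(v_1+v_2)/2$, we have $P^{\min}=\sum_jF_j(z,v_1/2,v_2)$. Along the submanifold $\{z=0,\ v_2=\gamma v_1\}$, the $j$th term vanishes to order at least
\[
j+\max(0,m-6j)\geq m/6 .
\]
Fixing $(x_1,v_1)$ proves (1).

\smallskip
\noindent\emph{(2) The case $\ell=1$.}
It suffices to show that $P_j\ne0$ implies $m\leq2j$. Specialize the parameters so that $P_j$ remains nonzero, and factor
\[
P_j=(z\wedge w)^a(s\wedge w)^bG
\]
in $\C[z,s,w]$, with $G$ divisible by neither $z\wedge w$ nor $s\wedge w$. These two factors have weights $-1$ and $1$. Since $z\wedge w$ does not divide $G$, some monomial of $G$ is free of $\eta$. Consequently
\begin{equation}\label{eq:wtG}
0\leq\wt G\leq j+a-b .
\end{equation}
The degree of $G$ in $z$ is $j-a$, so Lemma~\ref{lem:sl2}(1) gives $\deg_wG\leq3j-a-b$.

For general $z$ and $s$, the polynomial $t\mapsto G(z,s,ts)$ is nonzero. It vanishes to order at least $m-b$ at both $t=1$ and $t=-1$. Hence $2(m-b)\leq3j-a-b$. Together with \eqref{eq:wtG}, this yields
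\[
2m\leq3j+b-a\leq4j . \qedhere
\]
\end{proof}
The local tensor $(z\wedge w)(s\wedge w)^2$ has $j=1$ and $m=2$, so the inequality $m\leq 2j$ cannot be improved.

\section{The algebra of tensors}\label{sec:main}
This section contains the proof of the following theorem.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth connected projective complex surface. There is a constant $C_X$ with the following property. For every $\ell\geq1$ and every $n\geq C_X\,50^\ell$, the components of $\Phi_n$ are algebraically independent and generate $\T_\ell(X^{[n]})$. Thus
\[
\T_\ell(X^{[n]})\simeq
\operatorname{Sym}\Bigl(H^0(\Omega_X)\otimes\C^\ell\ \oplus\ H^0(K_X)\otimes\Lambda^2\C^\ell\Bigr).
\]
\end{theorem}

Subsection~\ref{sub:inj} shows that $\rho_n$ is injective for large $n$. Subsection~\ref{sub:image} identifies the image of $\rho_{n-1}\rho_n$. Subsection~\ref{sub:end} combines the two statements.

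\subsection{Removing a point}\label{sub:inj}
We use a standard bound on multiplicities.

\begin{lemma}\label{lem:mult}
Let $H$ be a very ample divisor on a smooth projective variety $Z$ of dimension $r\geq2$. Let $t,m\geq1$ be integers and $N\geq t^rH^r$. No divisor in $|mH|$ has multiplicity greater than $m/t$ at each of $N$ general points.
\end{lemma}
\begin{proof}
We may assume $N=t^rH^r$. By semicontinuity, it suffices to find one set of $N$ distinct points with this property. Take a transverse intersection of $r$ members of $|tH|$, and let $E$ be the exceptional divisor of its blow-up. Then $tH-E$ is globally generated. If $mH-\nu E$ is effective, then
\[
0\leq(mH-\nu E)(tH-E)^{r-1}=mt^{r-1}H^r-\nu N,
\]
so $\nu\leq m/t$.
\end{proof}

Choose very ample line bundles $A_1,A_2$ on $X$ with $\Omega_X\otimes A_1$ globally generated, and put $A=A_1\otimes A_2$. Let $\PP(V)$ be the bundle of lines in $V$. It has dimension $2\ell+1$, and $H=\mathcal O_{\PP(V)}(1)\otimes A$ is very ample for every $\ell$. Set
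\[
N_\ell=7^{2\ell+1}H^{2\ell+1}.
\]
The degree $H^{2\ell+1}$ is the number $c_1^2-c_2$ of the bundle $(\Omega_X\otimes A)^{\oplus\ell}$, a quadratic polynomial in $\ell$. Hence $N_\ell=O(50^\ell)$.

\begin{proposition}\label{prop:inj}
If $n>N_\ell$, then $\rho_n$ is injective.
\end{proposition}
\begin{proof}
Suppose that $P\ne0$ and $m=m(P)\geq1$. Consider the tuples $(x_i,v_i,\gamma_i)_{i<n}$ with $v_i\ne0$, where $\gamma_i\in\mathfrak{sl}(T_{x_i}X)$ has eigenvalues $\pm1$. They form an irreducible variety, which maps onto $\PP(V)^{n-1}$ by taking the points $(x_i,[\gamma_iv_i])$.

For a general tuple, these $n-1$ points are therefore general, and $P^{\min}$ is a nonzero section of $\mathcal O_{\PP(V)}(m)$ in the last variable. By Proposition~\ref{prop:vanish}(1), it has multiplicity at least $m/6$ at each of the points. Multiplying it by the $m$th power of a nonzero section of $A$ contradicts Lemma~\ref{lem:mult} with $t=7$.
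\end{proof}

\subsection{Removing two points}\label{sub:image}
For $\mathbf x\in X^r$, let $\Phi_{\mathbf x}:\bigoplus_iV_{x_i}\to\C^h$ be the restriction of $\Phi_r$ to the fibre over $\mathbf x$. We write $d_v$ for the differential along the fibres.

\begin{lemma}\label{lem:dominant}
Let $r\geq3h$. The map $\Phi_{\mathbf x}$ is dominant for $\mathbf x$ outside a closed subset of codimension at least two in $X^r$. For general $\mathbf x$, it is a submersion at some point of $\Phi_{\mathbf x}^{-1}(0)$.
\end{lemma}
\begin{proof}
We may assume $h>0$. A linear form that annihilates the image of $d_v\phi$ at every point of $V$ vanishes on $\phi(V)$, since $\phi(x,0)=0$. Such a form is zero. Choosing points successively, we find $h$ points of $V$ at which the images of $d_v\phi$ span $\C^h$. Therefore the closed set $Z\subset X^h$ over which $\Phi_{\mathbf x}$ is not dominant is proper. The corresponding set in $X^r$ is contained in $Z\times Z\times X^{r-2h}$. This proves the first assertion.

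For the second, suppose that the first three blocks of $h$ entries of $\mathbf x$ lie outside $Z$. On the first block choose vectors at which the map is a submersion. The images of the second and third blocks contain dense Zariski open sets, so their sum is $\C^h$. Use these two blocks to cancel the value of the first, and set the remaining vectors equal to zero.
\end{proof}

\begin{proposition}\label{prop:image}
Let $n\geq\max(4,3h+2)$ and $P\in\T_\ell(X^{[n]})$. Then $\rho_{n-1}\rho_nP$ is a polynomial in the components of $\Phi_{n-2}$.
\end{proposition}
\begin{proof}
We may assume that $P$ is homogeneous of total degree $k$ in the vectors. Put $r=n-2$ and $R=\rho_{n-1}\rho_nP$.

\smallskip
\noindent\emph{(1) The differential of $R$.}
Fix $p=(x_i,v_i)_{i\leq r}\in V^r$. The part of $P(p;x,v;x,0)$ that is linear in $v$ is a global section of $\Omega_X^{\oplus\ell}$. By Proposition~\ref{prop:restrict}(1), the function $P(p;x,v;x,-v)$ on $V$ is invariant under $\SL(T_xX)$ on every fibre. Its quadratic part is thus a global section of $K_X\otimes\Lambda^2\C^\ell$. Consequently there is a linear form $Q_p$ on $\C^h$ such that, for all $(x,v)\in V$,
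\begin{equation}\label{eq:Q}
Q_p\bigl(\phi(x,v)\bigr)
=\bigl[P(p;x,v;x,0)\bigr]_1+\tfrac12\bigl[P(p;x,v;x,-v)\bigr]_2 .
\end{equation}
The subscripts indicate the degree in $v$.

Now fix $i\leq r$, take $x=x_i$, and allow $v_i$ to vary. By Proposition~\ref{prop:restrict}(2), there is a polynomial $G$ with
\[
P(\ldots;x_i,v_i;\ldots;x_i,v;x_i,v')
=G\bigl(v_i+v+v',\ {\wedge}v_i+{\wedge}v+{\wedge}v'\bigr).
\]
In particular $R=G(v_i,{\wedge}v_i)$ as a function of $v_i$. Let $dG$ be the differential of $G$ at the point $(v_i,{\wedge}v_i)$ given by $p$. For $x=x_i$, the right side of \eqref{eq:Q} equals $dG(v,{\wedge}v)$.

We have $\phi(x_i,v)=\psi(v,{\wedge}v)$ for a linear map $\psi$, and the vectors $(v,{\wedge}v)$ span the domain of $G$. Hence $dG=Q_p\circ\psi$. By the chain rule, the differential of $R$ with respect to $v_i$ is $Q_p\circ d_v\phi$. Since $Q_p$ does not depend on $i$, we conclude that
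\begin{equation}\label{eq:gradient}
d_vR=Q_p\circ d_v\Phi_r\qquad\text{at every }p\in V^r .
\end{equation}

\smallskip
\noindent\emph{(2) A general fibre.}
Let $\mathbf x\in X^r$ be general. By Lemma~\ref{lem:dominant}, $\Phi_{\mathbf x}$ is a submersion at a point lying over $0$. Near that point, \eqref{eq:gradient} gives $R=f_{\mathbf x}\circ\Phi_{\mathbf x}$, with $f_{\mathbf x}$ holomorphic near $0\in\C^h$.

The map $\Phi_{\mathbf x}$ carries the Euler vector field of its source to the weighted Euler vector field $\mathsf E$ of $\C^h$. Since $R$ has degree $k$, we get $\mathsf Ef_{\mathbf x}=kf_{\mathbf x}$. Thus $f_{\mathbf x}$ belongs to the finite-dimensional space $W_k$ of polynomials of weighted degree $k$. The identity $R=f_{\mathbf x}\circ\Phi_{\mathbf x}$ then holds on the whole fibre.

\smallskip
\noindent\emph{(3) Dependence on the base point.}
Let $X^r_0\subset X^r$ be the open set where $\Phi_{\mathbf x}$ is dominant. Over $X^r_0$, composition with $\Phi_{\mathbf x}$ embeds the trivial bundle with fibre $W_k$ as a subbundle of $S^k(\Omega_{X^r}^{\oplus\ell})$. By (2), $R$ is a section of this subbundle. It follows that $\mathbf x\mapsto f_{\mathbf x}$ is a regular map $X_0^r\to W_k$. By Lemma~\ref{lem:dominant} it extends to the projective variety $X^r$, so it is constant.
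\end{proof}

\subsection{Completion of the proof}\label{sub:end}
\begin{corollary}\label{cor:criterion}
Suppose that $n\geq\max(4,3h+2)$ and that $\rho_n$ and $\rho_{n-1}$ are injective. Then $\T_\ell(X^{[n]})$ is the polynomial ring on the components of $\Phi_n$.
\end{corollary}
\begin{proof}
The components are algebraically independent by Lemma~\ref{lem:dominant}. Given $P$, Proposition~\ref{prop:image} provides a polynomial $f$ with $\rho_{n-1}\rho_n\bigl(P-f(\Phi_n)\bigr)=0$. Hence $P=f(\Phi_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:inj}, the corollary applies to all $n\geq\max(N_\ell,3h)+2$. This bound is $O(50^\ell)$.
\end{proof}

\subsection{Schur powers and jet differentials}
The Cauchy decomposition gives
$\T_\ell(Y)=\bigoplus_\lambda H^0(Y,S_\lambda\Omega_Y)\otimes S_\lambda\C^\ell$.
Taking multigraded Hilbert series in Theorem~\ref{thm:main} proves \eqref{eq:intro}. The threshold must depend on $\ell$. Indeed, $\T_{2n}(X^{[n]})$ contains the pluricanonical forms, which exist when $X$ is of general type even if $p_g=q=0$.

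The passage from tensors to jets in the next statement follows Diverio \cite{Di}.

\begin{corollary}\label{cor:jets}
Suppose that $p_g=0$ and $n\geq C_X\,50^\ell$. Every Green--Griffiths jet differential of order at most $\ell$ on $X^{[n]}$ is a polynomial in the holomorphic one-forms and their derivatives. If also $q=0$, every such jet differential is constant.
\end{corollary}
\begin{proof}
Filter the bundle of jet differentials of order $\ell$ and weighted degree $k$ lexicographically by the degrees in $f^{(\ell)},\ldots,f'$, where $f$ is a germ of a curve. The graded pieces are the bundles $S^{k_1}\Omega\otimes\cdots\otimes S^{k_\ell}\Omega$ with $\sum ak_a=k$ \cite{GG}.

For a holomorphic one-form $\alpha$, the jet differential $(d/dt)^{a-1}\alpha(f')$ has leading term $\alpha(f^{(a)})$. By Theorem~\ref{thm:main}, the leading term of any global jet differential is a polynomial in these leading terms. Subtract the corresponding polynomial and use induction on the finite filtration.
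\end{proof}
If $X$ is of general type, Demailly's theorem \cite{De} provides nonconstant jet differentials of some order on every $X^{[n]}$. When $p_g=q=0$, the corollary shows that the least such order tends to infinity with $n$.

\section{Bigness of the cotangent bundle}\label{sec:big}
From now on $\ell=1$, so $h=q$. Theorem~\ref{thm:main} shows that $\Omega_{X^{[n]}}$ is not big for large $n$, since $h^0(S^k\Omega_{X^{[n]}})=O(k^{q-1})$. We now locate the transition.

\begin{theorem}\label{thm:big}
Let $X$ be a minimal surface of general type, and put
\[
B=\Bigl(\sqrt{K_X^2}+\sqrt{4c_2-K_X^2}\Bigr)^2\leq8c_2 .
\]
\begin{enumerate}
\item If $n>B+3$, then
\[
H^0\bigl(X^{[n]},S^k\Omega\bigr)=S^kH^0(X,\Omega_X)\qquad\text{for all }k\geq0,
\]
and $\Omega_{X^{[n]}}$ is not big.
\item If $\Omega_X$ is big, there is a constant $\kappa>0$ with the following property. For every connected \'etale cover $Y\to X$ of degree $d$, the cotangent bundle of $Y^{[n]}$ is big whenever $2\leq n\leq\kappa d$.
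\end{enumerate}
\end{theorem}

The cover $Y$ is minimal of general type, and $c_2(Y)=d\,c_2(X)$. A compact ball quotient has ample cotangent bundle and \'etale covers of arbitrarily large degree. Thus the bound in (1) has the optimal order of growth. For a fake projective plane, $K_X^2=9$, $c_2=3$ and $q=0$. Then $B=12+6\sqrt3<23$, and (1) applies to $n\geq26$.

\subsection{The upper bound}
Write $K=K_X$ and $\Delta=4c_2-K^2$. We use the classical relations \cite{BHPV}
\begin{equation}\label{eq:geography}
0<K^2\leq3c_2,\qquad K^2+c_2=12(1-q+p_g)\geq12,\qquad p_g\leq\tfrac12K^2+2,
\end{equation}
and the following three results.
\begin{itemize}
\item[(a)] Every invertible subsheaf $L\subset\Omega_X$ satisfies $L\cdot K\leq K^2/2$ \cite{En}.
\item[(b)] Let $x_1,\ldots,x_N\in X$ be very general. If an irreducible curve $C$ has multiplicities $m_i$ at these points, not all zero, then
$C^2\geq\sum m_i^2-\min\{m_i:m_i>0\}$ \cite{EL,Xu}.
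\item[(c)] On a smooth projective surface, the maximal slope $\mu_{\max}$ with respect to a nef real class is additive on tensor products of vector bundles \cite[Theorem~4.2]{GKP}.
\end{itemize}

\begin{proposition}\label{prop:points}
Let $N>B+1$ and $m\geq1$. No nonzero section of $S^m\Omega_X$ vanishes to order at least $m/2$ at each of $N$ very general points.
\end{proposition}
\begin{proof}
Let $\pi:\widetilde X\to X$ be the blow-up of the points, with exceptional divisor $E=\sum E_i$. Set
\[
\epsilon=\frac{\sqrt{K^2(N-1)}}{N},\qquad \Theta=\pi^*K-\epsilon E .
\]
Since $N>B\geq K^2$, we have $\epsilon\leq1$.

\smallskip
\noindent\emph{(1) The class $\Theta$ is nef.}
This is K\"uchle's estimate \cite{Ku}, whose proof we recall. Let $C\subset X$ be an irreducible curve through exactly $r\geq1$ of the points, and put $M=\sum m_i\geq r$. We must show $K\cdot C\geq\epsilon M$. If $r\geq2$, then (b) gives
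\[
C^2\geq\frac{M^2-M}{r}\geq\frac{r-1}{r^2}M^2\geq\frac{N-1}{N^2}M^2,
\]
and the Hodge index theorem gives the claim. If $r=1$, then $K\cdot C\geq1$ because $K$ is nef and big and the point is very general. Also $(K\cdot C)^2\geq M(M-1)$. Hence $K\cdot C\geq M\geq\epsilon M$.

\smallskip
\noindent\emph{(2) The maximal slope of $\pi^*\Omega_X$.}
Let $L\subset\pi^*\Omega_X$ be a saturated subsheaf of rank one, and write
\[
2L-\pi^*K=\pi^*\beta+\sum b_iE_i .
\]
Computing the second Chern class from $L$ and its quotient gives $c_2\geq L\cdot(\pi^*K-L)$. Equivalently,
$\beta^2-\sum b_i^2\geq-\Delta$.

Away from $E$, the sheaf $L$ defines an invertible subsheaf of $\Omega_X$. By (a) we may therefore write $\beta\cdot K=-t\sqrt{K^2}$ with $t\geq0$. The Hodge index theorem gives $\beta^2\leq t^2$, so $\sum b_i^2\leq\Delta+t^2$. Since $\epsilon\sqrt N\leq\sqrt{K^2}$,
\[
(2L-\pi^*K)\cdot\Theta=\beta\cdot K+\epsilon\sum b_i
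\leq\sqrt{K^2}\Bigl(\sqrt{\Delta+t^2}-t\Bigr)\leq\sqrt{K^2\Delta}.
\]
The slope of $\pi^*\Omega_X$ itself is $K^2/2$. We conclude that
\[
\mu_{\max}(\pi^*\Omega_X)\leq\tfrac12\bigl(K^2+\sqrt{K^2\Delta}\bigr)=\tfrac12\sqrt{K^2B}.
\]

\smallskip
\noindent\emph{(3) Comparison of slopes.}
A nonzero section as in the statement embeds $\mathcal O(\lceil m/2\rceil E)$ in $\pi^*S^m\Omega_X$, which is a summand of $(\pi^*\Omega_X)^{\otimes m}$. By (c),
\[
\frac m2\sqrt{K^2(N-1)}=\frac m2\,E\cdot\Theta\leq\frac m2\sqrt{K^2B}.
\]
This contradicts $N>B+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:big}\textup{(1)}]
Propositions~\ref{prop:vanish}(2) and~\ref{prop:points} show that $\rho_r$ is injective for $r>B+2$. In particular $\rho_n$ and $\rho_{n-1}$ are injective.

By \eqref{eq:geography}, we have $4c_2\geq12$, $4c_2\geq\frac43K^2$, $\Delta\geq\frac13K^2$ and $q\leq p_g\leq\frac12K^2+2$. Hence
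\[
B=4c_2+2\sqrt{K^2\Delta}\geq\bigl(6+\tfrac23K^2\bigr)+K^2\geq3q .
\]
So $n\geq\max(4,3q+2)$, and Corollary~\ref{cor:criterion} applies. Since $q<4n$, the cotangent bundle is not big.
\end{proof}

\subsection{The lower bound}
As in \cite{CCR}, we remove the poles of symmetric differentials on the Cartesian power by multiplying them by a section that vanishes on the diagonals. The linear range for $n$ comes from the way this section is found. For a surface $Y$, let $\zeta$ be the tautological class on the bundle of lines $\PP(T_Y)$, so that $H^0(k\zeta)=H^0(S^k\Omega_Y)$.

\begin{proposition}\label{prop:big}
Let $Y$ be a smooth connected projective surface, $L$ a line bundle on $Y$ with $h^0(L)>0$, and $\nu\geq1$ an integer such that $\nu\zeta-2L$ is big. If $n\geq2$ and
\begin{equation}\label{eq:count}
4(n-1)\sum_{j=0}^{\nu-1}h^0\bigl(S^j\Omega_Y\otimes L^{\otimes2}\bigr)\leq h^0(L)^2,
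\end{equation}
then $\Omega_{Y^{[n]}}$ is big.
\end{proposition}
\begin{proof}
Put $W=H^0(L)$. Let $U\subset W\otimes W$ consist of the sections on $Y\times Y$ that vanish to order at least $\nu$ along the diagonal. Filtering by powers of the ideal of the diagonal shows that the codimension of $U$ is at most the sum in \eqref{eq:count}. By Lemma~\ref{lem:GS}, some nonzero section of $L^{\boxtimes n}$ vanishes to order at least $\nu$ along every diagonal of $Y^n$.

Let $F$ be the product of its $\mathfrak S_n$-translates, and put $M=L^{\otimes n!}$ and $g=\nu\,n!$. Then $F$ is a nonzero invariant section of $M^{\boxtimes n}$. It vanishes to order at least $g$ along the diagonals, and $g\zeta-2M$ is big.

Since the big cone is open, we can choose integers $a>0$ and $0<b<ag$ such that both
\[
D_1=ag\,\zeta-2aM,\qquad D_2=b\,\zeta-2aM
\]
are big. After replacing $(a,b)$ by a multiple, there is $\delta>0$ with $h^0(rD_i)\geq\delta r^3$ for all $r\geq1$. For $0\leq t\leq2r$ it follows that
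\[
W_t=H^0\bigl(tD_1+(2r-t)D_2\bigr)
=H^0\bigl(Y,S^{k(t)}\Omega_Y\otimes M^{\otimes(-4ar)}\bigr)
\]
has dimension at least $\delta r^3$. Here $k(t)=agt+b(2r-t)$ is strictly increasing in $t$, and $k(t)\leq2agr$.

Consider the direct sum of the spaces $W_{t_1}\boxtimes\cdots\boxtimes W_{t_n}$ over all tuples with
\[
0\leq t_1<\cdots<t_n\leq2r,\qquad t_1+\cdots+t_n=nr .
\]
For large $r$ its dimension is at least a positive constant times $r^{n-1}r^{3n}$. All its elements have total degree $k=(ag+b)nr$. Symmetrization is injective on it, because distinct rearrangements of these tuples have distinct multidegrees.

Multiply a symmetrized element by $F^{4ar}$. The result is an invariant section $P$ of $S^k\Omega_{Y^n}$. Its degree in $(v_1,v_2)$ is at most $4agr$, and it vanishes to order at least $4agr$ along $x_1=x_2$. Every nonzero $P_j$ therefore satisfies $\wt P_j\leq4agr\leq j$, and $P$ extends to $Y^{[n]}$ by Lemma~\ref{lem:ext}. Hence $h^0(S^k\Omega_{Y^{[n]}})$ is at least a positive constant times $k^{4n-1}$ for these values of $k$.
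\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:big}\textup{(2)}]
On $X$, choose $L$ with $L-K_X$ ample and $\chi(L)\geq1$. Since $\zeta$ is big, so is $\nu\zeta-2L$ for some $\nu\geq1$. Choose an embedding
\[
\bigoplus_{j<\nu}S^j\Omega_X\otimes L^{\otimes2}\subset L_1^{\oplus r}
\]
with $L_1-K_X$ ample. Pull these data back to $Y$. The class $\nu\zeta-2L$ remains big. By Kodaira vanishing and Riemann--Roch, $h^0(Y,L)=d\chi(L)\geq d$, while the sum in \eqref{eq:count} is at most $dr\chi(L_1)$. Thus Proposition~\ref{prop:big} applies for $n\leq\kappa d$, with $\kappa=1/(4r\chi(L_1))$.
\end{proof}

\appendix
\section{Tensors with pairwise constraints}\label{app}
The following count is of the type introduced by Golod and Shafarevich \cite{GSh}. Up to the constant, it is also a case of the local lemma for subspaces of Ambainis, Kempe, and Sattath \cite{AKS}.

\begin{lemma}\label{lem:GS}
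Let $W$ be a vector space of dimension $p>0$, and let $U\subset W\otimes W$ have codimension $u$. Let $W^{(n)}\subset W^{\otimes n}$ be the common kernel of the quotient maps $W\otimes W\to(W\otimes W)/U$ applied to all pairs of factors $i<j$. If $4(n-1)u\leq p^2$, then $W^{(n)}\ne0$.
\end{lemma}
\begin{proof}
Put $d_k=\dim W^{(k)}$, so $d_0=1$ and $d_1=p$. For $k\geq2$, the space $W^{(k)}$ is cut out in $W^{(k-1)}\otimes W$ by the maps belonging to the $k-1$ pairs $(i,k)$. Each of them takes values in $W^{(k-2)}\otimes\bigl((W\otimes W)/U\bigr)$, since it preserves the constraints among the other factors. Hence
\[
d_k\geq p\,d_{k-1}-(k-1)u\,d_{k-2}.
\]
If $k\leq n$ and $d_{k-1}\geq\frac p2d_{k-2}$, this gives
\[
d_k\geq\Bigl(p-\frac{2(k-1)u}{p}\Bigr)d_{k-1}\geq\frac p2\,d_{k-1}.
\]
By induction $d_n\geq(p/2)^n>0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKS} A. Ambainis, J. Kempe, and O. Sattath, \emph{A quantum Lov\'asz local lemma}, J. ACM \textbf{59} (2012), no.~5.
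\bibitem{AA} D. Arapura and S. Archava, \emph{Kodaira dimension of symmetric powers}, Proc. Amer. Math. Soc. \textbf{131} (2003), 1369--1372.
\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, and A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.
\bibitem{Be} A. Beauville, \emph{Vari\'et\'es k\"ahleriennes dont la premi\`ere classe de Chern est nulle}, J. Differential Geom. \textbf{18} (1983), 755--782.
\bibitem{Bo} F. Bogomolov, \emph{Families of curves on a surface of general type}, Dokl. Akad. Nauk SSSR \textbf{236} (1977), 1041--1044.
\bibitem{BdO} F. Bogomolov and B. de Oliveira, \emph{Hyperbolicity of nodal hypersurfaces}, J. Reine Angew. Math. \textbf{596} (2006), 89--101.
\bibitem{BR} P. Br\"uckmann and H.-G. Rackwitz, \emph{$T$-symmetrical tensor forms on complete intersections}, Math. Ann. \textbf{288} (1990), 627--635.
\bibitem{BTV} N. Bruin, J. Thomas, and A. V\'arilly-Alvarado, \emph{Explicit computation of symmetric differentials and its application to quasihyperbolicity}, Algebra Number Theory \textbf{16} (2022), 1377--1405.
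\bibitem{CCR} B. Cadorel, F. Campana, and E. Rousseau, \emph{Hyperbolicity and specialness of symmetric powers}, J. \'Ec. polytech. Math. \textbf{9} (2022), 381--430.
\bibitem{De} J.-P. Demailly, \emph{Holomorphic Morse inequalities and the Green--Griffiths--Lang conjecture}, Pure Appl. Math. Q. \textbf{7} (2011), 1165--1207.
\bibitem{Di} S. Diverio, \emph{Differential equations on complex projective hypersurfaces of low dimension}, Compos. Math. \textbf{144} (2008), 920--932.
\bibitem{EL} L. Ein and R. Lazarsfeld, \emph{Seshadri constants on smooth surfaces}, Ast\'erisque \textbf{218} (1993), 177--186.
\bibitem{En} I. Enoki, \emph{Stability and negativity for tangent sheaves of minimal K\"ahler spaces}, Lecture Notes in Math. \textbf{1339}, Springer, 1988, 118--126.
\bibitem{Fo} J. Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. \textbf{90} (1968), 511--521.
\bibitem{GSh} E. Golod and I. Shafarevich, \em{On the class field tower}, \upshape Izv. Akad. Nauk SSSR Ser. Mat. \textbf{28} (1964), 261--272.
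\bibitem{GoS} L. G\"ottsche and W. Soergel, \emph{Perverse sheaves and the cohomology of Hilbert schemes of smooth algebraic surfaces}, Math. Ann. \textbf{296} (1993), 235--245.
\bibitem{GKP} D. Greb, S. Kebekus, and T. Peternell, \emph{Movable curves and semistable sheaves}, Int. Math. Res. Not. (2016), 536--570.
\bibitem{GG} M. Green and P. Griffiths, \emph{Two applications of algebraic geometry to entire holomorphic mappings}, The Chern Symposium 1979, Springer, 1980, 41--74.
\bibitem{Ko} S. Kobayashi, \emph{The first Chern class and holomorphic symmetric tensor fields}, J. Math. Soc. Japan \textbf{32} (1980), 325--329.
\bibitem{Ku} O. K\"uchle, \emph{Multiple point Seshadri constants and the dimension of adjoint linear series}, Ann. Inst. Fourier \textbf{46} (1996), 63--71.
\bibitem{Mu} D. Mumford, \emph{Rational equivalence of $0$-cycles on surfaces}, J. Math. Kyoto Univ. \textbf{9} (1969), 195--204.
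\bibitem{We} H. Weyl, \emph{The classical groups}, Princeton University Press, 1939.
\bibitem{Xu} G. Xu, \emph{Curves in $\PP^2$ and symplectic packings}, Math. Ann. \textbf{299} (1994), 609--613.
\end{thebibliography}
\end{document}
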